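\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}

\title[Rigidity for graphs of hyperbolic manifold groups]{A short proof of quasi-isometric rigidity for graphs of hyperbolic manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margolis, Shepherd, Stark and Woodhouse proved quasi-isometric rigidity for a large class of graphs of closed hyperbolic manifold groups. We give a short proof of their theorem. The main step is an elementary commensurability criterion for two subgroups of a group acting on a tree, proved by counting double cosets. It replaces the construction of a common model geometry and of a common cover. The same criterion gives their two action rigidity theorems for graphs of graphically discrete groups.
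\end{abstract}

\maketitle

\section{Introduction}

When is every finitely generated group quasi-isometric to a given group $\Gamma$ abstractly commensurable to $\Gamma$? This fails for closed hyperbolic $n$-manifold groups with $n\geq3$, which form one quasi-isometry class but infinitely many commensurability classes. Margolis--Shepherd--Stark--Woodhouse showed that gluing such groups together restores rigidity \cite[Theorem A]{MSSW}. The purpose of this paper is to give a simpler proof of their result.

\begin{thmAlph}\label{thm:qi}
Let $\Gamma$ be the fundamental group of a finite graph of groups with at least one edge. Assume the following at every vertex.
\begin{enumerate}
\item The vertex group is the fundamental group of a closed hyperbolic manifold of dimension at least three, and it is cubulated.
\item The incident edge groups form an almost malnormal family. Each is non-elementary, quasi-convex, and of cohomological codimension at least two in the vertex group.
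\end{enumerate}
If a finitely generated group $\Gamma'$ is quasi-isometric to $\Gamma$, then $\Gamma$ and $\Gamma'$ are abstractly commensurable.
\end{thmAlph}

The dimension may vary from vertex to vertex. The existence of an edge is implicit in \cite{MSSW}, and is necessary by the example above. Earlier work of Mosher--Sageev--Whyte \cite{MSW11} and Biswas \cite{Bis12} shows that $\Gamma'$ has a splitting of a similar kind. The difficulty lies in passing from similar splittings to isomorphic finite-index subgroups.

\subsection{A commensurability criterion}

Let a group $G$ act cocompactly and without inversions on a tree $T$ with at least one edge. A \emph{cell} of $T$ is a vertex or an unoriented edge. A \emph{system of local kernels} $\cK$ assigns to each cell $x$ a subgroup $K_x$ of the stabilizer $G_x$, so that:
\begin{itemize}
\item $gK_xg^{-1}=K_{gx}$ for all $g\in G$ and all cells $x$;
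\item $K_v$ is a finite-index subgroup of $K_e$ whenever $v$ is an endpoint of an edge $e$.
\end{itemize}
A subgroup $\Gamma\leq G$ is a \emph{$\cK$-lattice} if it acts freely and with finitely many orbits on each set $G/K_x$. A group $\Gamma$ acting on $T$ is \emph{edge-separable} if, for every edge $e$ and every finite-index subgroup $E\leq\Gamma_e$, some finite-index subgroup $\Gamma_0\leq\Gamma$ satisfies $\Gamma_0\cap\Gamma_e\leq E$.

\begin{thmAlph}\label{thm:criterion}
If $\Gamma,\Gamma'\leq G$ are $\cK$-lattices and $\Gamma$ is edge-separable, then $\Gamma$ and $\Gamma'$ are abstractly commensurable.
\end{thmAlph}

No topology on $G$ is involved, and the proof uses nothing beyond the definitions. To deduce Theorem~\ref{thm:qi}, we take $G$ to be a group of boundary maps of quasi-isometries of $\Gamma$, and $K_x$ to be the subgroup fixing the limit set of $\Gamma_x$ pointwise. In Section~\ref{sec:action}, which is not needed for Theorem~\ref{thm:qi}, we also deduce the action rigidity results \cite[Theorems C and E]{MSSW}.

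\subsection{Methods of proof}

The proof in \cite{MSSW} first makes the quasi-isometry constants uniform, and applies a theorem of Margolis to obtain a locally compact group containing both groups as lattices. It then builds a tree of cell complexes on which both act. Next it uses the Malnormal Special Quotient Theorem to find finite covers of the vertex spaces that match exactly along the edge spaces. These are assembled into a common regular cover, to which a version of Leighton's theorem for graphs of objects is applied.

We need none of these steps. The reason is that it suffices to shrink \emph{one} of the two groups, until its edge stabilizers act trivially on the finite sets $\Gamma'\backslash G/K_v$. This asks that certain subgroups be contained in others, not that they be equal, so separability is enough. A count then produces a homomorphism from a finite-index subgroup of $\Gamma$ to $\Gamma'$ directly. We also replace the appeal to \cite{MSW11} by a short argument about spheres in $\partial\Gamma$.

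Three substantial inputs remain, all of which are also used in \cite{MSSW}: the combination theorem, Biswas's pattern rigidity theorem, and the virtual specialness theorems of Agol and Wise. (The Malnormal Special Quotient Theorem is an ingredient of the last of these, but we make no separate use of it.) They are stated in Section~\ref{sec:prelim}. No result of \cite{MSSW} is assumed.

Several ideas are borrowed. The quotients $G_x/K_x$ play the role of the localized vertex and edge groups of \cite{MSSW}. Taking suitable numbers of copies of local pieces and matching them goes back to Leighton \cite{Lei82}. Our count is closest to Shepherd's groupoid proof \cite{She22} and Woodhouse's Haar measure proof \cite{Woo21} of Leighton's theorem, where the vertex spaces are finite. The use of separability to kill a finite obstruction to commensurability is due to Haglund \cite{Hag06}. Kapovich--Kleiner \cite{KK00} recovered a Bass--Serre tree from spheres in the boundary for a different family of groups, and our induction on dimension parallels the notion of depth in \cite{MSW11}.

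\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic groups and limit sets}

We use the following standard facts; see \cite{Bow99,DK18,GMRS}. A non-elementary hyperbolic group acts properly and cocompactly on the space of triples of distinct boundary points. The limit set of the intersection of two quasi-convex subgroups is the intersection of their limit sets. An infinite-index quasi-convex subgroup of an infinite hyperbolic group has a proper limit set. If $Y$ is a $\kappa$-quasi-convex subset of a proper $\delta$-hyperbolic geodesic space, then every geodesic with both ends in the limit set of $Y$ lies within a distance $R(\delta,\kappa)$ of $Y$.

A family of subsets of a compact metric space is \emph{null} if, for each $\epsilon>0$, only finitely many members have diameter greater than $\epsilon$. This does not depend on the choice of metric. A null family of compact sets, each with at least two points, is closed and discrete in the space of all such sets with the Hausdorff topology. The next lemma is well known.

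\begin{lem}\label{lem:null}
Let $\Delta$ be a hyperbolic group, and let $\cJ$ be a $\Delta$-invariant null family of closed subsets of $\partial\Delta$, each with at least two points. Then $\cJ$ consists of finitely many $\Delta$-orbits, and the stabilizer of each $J\in\cJ$ is quasi-convex with limit set $J$.
\end{lem}

\begin{proof}
In a Cayley graph of $\Delta$, let $W(J)$ be the union of the geodesics with both ends in $J$. It is quasi-convex with limit set $J$. The two ends of a geodesic through the vertex $1$ are a definite distance apart in a visual metric, so $1$ lies in only finitely many $W(J)$. Hence $\Delta$ has finitely many orbits of pairs $(J,y)$ with $y$ a vertex of $W(J)$. Thus $\cJ$ has finitely many orbits, and the stabilizer of $J$ acts cocompactly on $W(J)$.
\end{proof}

\subsection{Graphs of groups and spaces}\label{subsec:gog}

A family $(H_i)$ of subgroups of $H$ is \emph{almost malnormal} if $hH_ih^{-1}\cap H_j$ is finite except when $i=j$ and $h\in H_i$. The edge groups at a vertex are indexed by half-edges, so a loop contributes two subgroups. The following is the acylindrical case of the combination theorem; see \cite{MO21} for a version allowing torsion, which we need only in Section~\ref{sec:action}.

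\begin{thm}[\cite{BF92,Kap01}]\label{thm:combination}
Let $\Gamma$ be the fundamental group of a finite graph of hyperbolic groups, in which the edge groups at each vertex form an almost malnormal family of quasi-convex subgroups. Then $\Gamma$ is hyperbolic, and the vertex and edge groups are quasi-convex in $\Gamma$.
\end{thm}

For such a group, let $T$ be the Bass--Serre tree and let $X$ be the universal cover of an associated compact graph of spaces. There is an equivariant Lipschitz map $\rho:X\to T$. Write $X_v$ for the preimage of a vertex $v$, and $X_e$ for the preimage of the midpoint of an edge $e$. The stabilizer $\Gamma_x$ acts cocompactly on $X_x$, so these subspaces are uniformly quasi-convex. Let $\Lambda_x\subseteq\partial X=\partial\Gamma$ be the limit set of $X_x$, or equivalently of $\Gamma_x$.

\begin{lem}\label{lem:limitsets}
Suppose in addition that each edge group is infinite and has infinite index in the adjacent vertex groups.
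\begin{enumerate}
\item Let $x\neq y$ be cells. If both lie in the closure of an edge $e$, then $\Lambda_x\cap\Lambda_y=\Lambda_e$. If there is no such edge, then $\Lambda_x\cap\Lambda_y=\emptyset$.
\item For cells $x\neq y$, we have $\Lambda_x\subseteq\Lambda_y$ if and only if $x$ is an edge with endpoint $y$. In particular, distinct cells have distinct limit sets.
\item The family $(\Lambda_x)$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case of (1), $\Gamma_x\cap\Gamma_y=\Gamma_e$. In the second, $\Gamma_x\cap\Gamma_y$ fixes two adjacent edges, so it is finite by almost malnormality. This gives (1). Part (2) follows, because $\emptyset\neq\Lambda_e\subsetneq\Lambda_v$ for each endpoint $v$ of $e$. If $\Lambda_x$ has diameter greater than $\epsilon$, then some geodesic with ends in $\Lambda_x$ meets a ball in $X$ depending only on $\epsilon$. So $X_x$ meets a fixed larger ball, which happens for only finitely many $x$.
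\end{proof}

\subsection{Separability}

A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex.

\begin{thm}[Agol, Haglund--Wise, Wise]\label{thm:special}
Let a hyperbolic group $\Delta$ act cocompactly and without inversions on a tree. Suppose the edge stabilizers are quasi-convex and the vertex stabilizers are virtually cubulated. Then $\Delta$ has a torsion-free finite-index subgroup, and every finite-index subgroup of $\Delta$ is edge-separable.
\end{thm}

\begin{proof}
The vertex stabilizers are quasi-convex, hence hyperbolic \cite[Proposition 1.2]{Bow98}. Cubulated hyperbolic groups are virtually special \cite[Theorem 1.1]{Ago13}. A hyperbolic group is virtually special if and only if it has a quasi-convex virtual hierarchy \cite[Theorem 13.3]{Wis21}. So the vertex stabilizers have such hierarchies, hence so does $\Delta$, and $\Delta$ is virtually special. It is therefore virtually torsion-free, and its quasi-convex subgroups are separable \cite[Theorem 1.3]{HW08}. In particular, a finite-index subgroup $E\leq\Delta_e$ is contained in a finite-index subgroup of $\Delta$ that misses representatives of the other cosets of $E$ in $\Delta_e$. Thus $\Delta$ is edge-separable, and this property passes to finite-index subgroups.
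\end{proof}

\subsection{Pattern rigidity and dimension}

\begin{thm}[{Biswas \cite[Corollary 1.6 of the arXiv version]{Bis12}}]\label{thm:biswas}
Let $n\geq3$. For $i=1,2$, let $\cJ_i$ be a non-empty null family of proper closed subsets of $\partial\Hy^n$, each with at least two points, that is invariant under a uniform lattice in $\Isom(\Hy^n)$. Then every quasiconformal homeomorphism of $\partial\Hy^n$ taking $\cJ_1$ to $\cJ_2$ is a M\"obius transformation.
\end{thm}

We also use two facts about topological dimension.
\begin{enumerate}
\item[(D1)] If $H$ is a torsion-free hyperbolic group, then $\dim\partial H=\cd H-1$ \cite[Corollary 1.4]{BM91}.
\item[(D2)] A subset of dimension at most $k-2$ does not disconnect the sphere $S^k$ \cite[Chapter IV, \S5]{HuW41}.
\end{enumerate}

\section{Commensurability}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}. Fix $G$, $T$ and $\cK$ as in the introduction, and note that $K_x$ is normal in $G_x$. We first give a local description of $\cK$-lattices.

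\begin{lem}\label{lem:local}
A subgroup $\Delta\leq G$ is a $\cK$-lattice if and only if:
\begin{enumerate}
\item[(L1)] $\Delta$ acts cocompactly on $T$;
\item[(L2)] $\Delta\cap K_x=1$ for every cell $x$;
\item[(L3)] $\Delta_vK_v$ has finite index in $G_v$ for every vertex $v$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\Delta$-stabilizer of $gK_x$ is $\Delta\cap K_{gx}$, so (L2) is equivalent to freeness. The map $\Delta gK_x\mapsto\Delta gx$ from $\Delta\backslash G/K_x$ to $\Delta\backslash Gx$ is onto, and its fiber over $\Delta y$ has $[G_y:\Delta_yK_y]$ elements. Since $G\backslash T$ is finite, finiteness of all the sets $\Delta\backslash G/K_x$ implies (L1) and (L3). Conversely, (L1) and (L3) make each $\Delta\backslash G/K_v$ finite, and this set surjects onto $\Delta\backslash G/K_e$ for every edge $e$ at $v$.
\end{proof}

The idea of the proof is to choose an element $g_x\in G$ for every cell $x$, so that the choices at incident cells agree modulo $K_e$ and the whole family is periodic modulo $\Gamma'$. These elements then patch together to an automorphism of $T$ that conjugates a finite-index subgroup of $\Gamma$ into $\Gamma'$.

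\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
A \emph{flag} is a pair $(v,e)$ with $v$ an endpoint of $e$. For each cell $x$, consider the finite set
\[P_x=\Gamma'\backslash G/K_x .\]
An element $\gamma\in\Gamma$ gives bijections $P_x\to P_{\gamma x}$ by
\[\gamma\cdot\Gamma'gK_x=\Gamma'gK_x\gamma^{-1}=\Gamma'g\gamma^{-1}K_{\gamma x}.\]
For each flag there is a projection $P_v\to P_e$, and these projections commute with the action of $\Gamma$.

Every fiber of $P_v\to P_e$ has exactly $[K_e:K_v]$ elements. Indeed, the fiber over $\Gamma'gK_e$ consists of the double cosets $\Gamma'gkK_v$ with $k\in K_e$. If $\gamma'gkK_v=gk'K_v$ with $\gamma'\in\Gamma'$ and $k,k'\in K_e$, then $\gamma'$ fixes $gK_e$. Hence $\gamma'=1$ and $kK_v=k'K_v$. In particular,
\begin{equation}\label{eq:count}
|P_v|=[K_e:K_v]\,|P_e|.
\end{equation}

\smallskip
\noindent\emph{Step 1: shrinking $\Gamma$.}
There are finitely many $\Gamma$-orbits of flags. For one flag $(v,e)$ in each orbit, apply edge-separability to the kernel of the action of $\Gamma_e$ on $P_v$. Replace $\Gamma$ by the normal core of the intersection of the resulting finite-index subgroups. This is again a $\cK$-lattice. Now, for every flag $(v,e)$, the group $\Gamma_e$ acts trivially on $P_v$, and hence also on $P_e$.

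\smallskip
\noindent\emph{Step 2: a periodic choice of double cosets.}
The numbers $|P_x|$ take finitely many values. Let $N$ be a common multiple of them, and put
\[\hat P_x=P_x\times\{1,\dots,N/|P_x|\},\]
with $\Gamma$ acting on the first coordinate. Let $(v,e)$ be a flag. By \eqref{eq:count}, every fiber of each of the projections $\hat P_v\to P_e$ and $\hat P_e\to P_e$ has $N/|P_e|$ elements. So there is a bijection $b_{v,e}:\hat P_v\to\hat P_e$ commuting with these projections. Choose such a bijection for one flag in each $\Gamma$-orbit, and translate it by $\Gamma$ to the other flags. This is well defined, because the stabilizer $\Gamma_e$ of the flag acts trivially on both sets.

Consider the families $(s_x)\in\prod_x\hat P_x$ with $b_{v,e}(s_v)=s_e$ for every flag. Since $T$ is a tree, each element of $\hat P_{v_0}$ at a base vertex $v_0$ extends to exactly one such family. So there are $N$ of them, and $\Gamma$ permutes them. Fix one, and let $H\leq\Gamma$ be its stabilizer, which has finite index. Taking first coordinates, we obtain double cosets $p_x\in P_x$ such that, as subsets of $G$,
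\begin{equation}\label{eq:periodic}
p_v\subseteq p_e\quad\text{for every flag }(v,e),\qquad p_{hx}\,h=p_x\quad\text{for all }h\in H.
\end{equation}

\smallskip
\noindent\emph{Step 3: the homomorphism.}
Call a family of cosets $c_x\in G/K_x$ a \emph{lift} if $c_x\subseteq p_x$ for every cell and $c_v\subseteq c_e$ for every flag. The group $\Gamma'$ acts simply transitively on the set of cosets of $K_x$ contained in $p_x$. For a flag $(v,e)$, the map $c_v\mapsto c_vK_e$ between two of these sets is $\Gamma'$-equivariant, and is therefore a bijection. Since $T$ is a tree, each coset of $K_{v_0}$ in $p_{v_0}$ extends to exactly one lift. Hence lifts exist, and $\Gamma'$ acts simply transitively on them.

Fix a lift $(c_x)$. For $h\in H$, the family $(c_{hx}h)_x$ is also a lift, by \eqref{eq:periodic}. So there is a unique $\varphi(h)\in\Gamma'$ with
\begin{equation}\label{eq:phi}
\varphi(h)\,c_x=c_{hx}\,h\qquad\text{for every cell }x.
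\end{equation}
The map $\varphi:H\to\Gamma'$ is a homomorphism, since
\[\varphi(h)\varphi(h')c_x=\varphi(h)c_{h'x}h'=c_{hh'x}hh'.\]

\smallskip
\noindent\emph{Step 4: $\varphi$ is injective with finite-index image.}
Write $c_x=g_xK_x$ and define $f(x)=g_xx$. For a flag $(v,e)$ we have $g_v\in g_eK_e$, and $K_e$ fixes both $e$ and $v$. Hence $f(v)=g_ev$ and $f(e)=g_ve$. The first equation shows that $f:T\to T$ is a graph morphism. The second shows that $f$ maps the edges at $v$ bijectively to the edges at $f(v)$. So $f$ is a covering map between trees, and thus an automorphism of $T$. Equation \eqref{eq:phi} gives
\[\varphi(h)f(x)=f(hx)\quad\text{for }h\in H,\qquad
\varphi(h)\in g_vhK_vg_v^{-1}\quad\text{for }h\in H_v.\]

If $\varphi(h)=1$, then the first formula shows that $h$ fixes every vertex $v$, and the second shows that $h\in K_v$. So $h=1$ by (L2).

The first formula also shows that $\varphi(H)$ satisfies (L1) and that its stabilizer of $f(v)$ is $\varphi(H_v)$. By the second, $\varphi(H_v)K_{f(v)}=g_vH_vK_vg_v^{-1}$, which has finite index in $G_{f(v)}$. So $\varphi(H)$ satisfies (L3), and it inherits (L2) from $\Gamma'$. By Lemma~\ref{lem:local}, $\varphi(H)$ has finitely many orbits on $G/K_v$. As $\Gamma'$ acts freely on this set, $\varphi(H)$ has finite index in $\Gamma'$.
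\end{proof}

\section{Quasi-isometric rigidity}\label{sec:qi}

We now prove Theorem~\ref{thm:qi}. Throughout this section $\Gamma$ is as in that theorem, and we use the notation of Section~\ref{subsec:gog}. The codimension hypothesis forces edge groups to have infinite index in vertex groups, so Lemma~\ref{lem:limitsets} applies. Each $\Gamma_v$ is a uniform lattice in $\Isom(\Hy^{n_v})$ for some $n_v\geq3$, and we identify $\Lambda_v$ with the sphere $\partial\Hy^{n_v}$. Each $\Lambda_e$ is infinite, and (D1) gives
\begin{equation}\label{eq:dim}
\dim\Lambda_e\leq n_v-3\qquad\text{for each endpoint $v$ of $e$.}
\end{equation}

\subsection{Recovering the tree from the boundary}

\begin{prop}\label{prop:tree}
The group of homeomorphisms of $\partial\Gamma$ acts on $T$ in such a way that $g\Lambda_x=\Lambda_{gx}$ for every cell $x$.
\end{prop}

The proof uses the following lemma.

\begin{lem}\label{lem:separate}
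Let $\Sigma\subseteq\partial\Gamma$ have at least two points. Then either $\Sigma\subseteq\Lambda_v$ for some vertex $v$, or $\Sigma\setminus\Lambda_e$ is disconnected for some edge $e$.
\end{lem}

\begin{proof}
The midpoint of an edge $e$ cuts $T$ into two closed half-trees. Their preimages $X_e^+$ and $X_e^-$ cover $X$, and every path from one to the other meets $X_e=X_e^+\cap X_e^-$. It follows that these half-spaces are uniformly quasi-convex, and that their limit sets $A_e^\pm$ are closed sets with union $\partial\Gamma$ and intersection $\Lambda_e$. Choose $R$ so that every geodesic with both ends in the limit set of a half-space lies within $R$ of that half-space.

Suppose that no $\Sigma\setminus\Lambda_e$ is disconnected. Then for each $e$, one of $A_e^\pm$ contains $\Sigma$. Orient $e$ towards such a side. Let $y$ be a point on a geodesic with both ends in $\Sigma$, so that $y$ is within $R$ of the half-space ahead of every edge. Since $\rho$ is Lipschitz, the half-spaces ahead of the edges of an infinite directed ray would leave every bounded set. So there is no such ray, and there is a vertex $v$ towards which all incident edges point.

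Either $\rho(y)$ is within $1/2$ of $v$, or $y$ lies behind an edge $e$ at $v$ and is therefore within $R$ of $X_e$. In both cases $y$ is a uniformly bounded distance from $X_v$. This holds for every point of every geodesic with ends in $\Sigma$, so $\Sigma\subseteq\Lambda_v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
We show that every homeomorphism $g$ of $\partial\Gamma$ maps each $\Lambda_v$ onto the limit set of a vertex. The numbers $n_v$ are bounded, so we may use downward induction on $n=n_v$. Let $\Sigma=g\Lambda_v$, a sphere of dimension $n-1$.

Suppose that $\Sigma\setminus\Lambda_e$ is disconnected for some edge $e$, with endpoints $u$ and $u'$. By (D2), $\Sigma\cap\Lambda_e$ is non-empty of dimension at least $n-2$. Hence $n_u,n_{u'}>n$ by \eqref{eq:dim}. By induction, $g^{-1}\Lambda_u=\Lambda_w$ and $g^{-1}\Lambda_{u'}=\Lambda_{w'}$ for distinct vertices $w$ and $w'$. Both differ from $v$, since their limit sets have larger dimension. But
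\[\Lambda_v\cap\Lambda_w\cap\Lambda_{w'}=g^{-1}(\Sigma\cap\Lambda_e)\neq\emptyset.\]
By Lemma~\ref{lem:limitsets}(1) the three vertices are pairwise adjacent, which is impossible in a tree.

So $\Sigma\subseteq\Lambda_u$ for some vertex $u$, by Lemma~\ref{lem:separate}, and then $n_u\geq n$. If $n_u>n$, then by induction $g^{-1}\Lambda_u$ is the limit set of a vertex. It properly contains $\Lambda_v$, contrary to Lemma~\ref{lem:limitsets}(2). Thus $n_u=n$, and $\Sigma=\Lambda_u$ by invariance of domain. This completes the induction.

Homeomorphisms therefore permute the vertices of $T$. Two distinct vertices are adjacent exactly when their limit sets meet, and the intersection is then the limit set of the edge between them. The proposition follows.
\end{proof}

\subsection{The local kernels}

Let $G$ be the group of homeomorphisms of $\partial\Gamma$ that are induced by self-quasi-isometries of $X$ and preserve each class of the bipartition of the vertices of $T$. It acts on $T$ without inversions. It contains a subgroup of $\Gamma$ of index at most two, so it acts cocompactly. It also contains every $\Gamma_v$. For each cell $x$, define
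\[K_x=\{g\in G\mid g\text{ fixes }\Lambda_x\text{ pointwise}\}.\]
Since $\Lambda_x$ determines $x$, we have $K_x\leq G_x$. For a vertex $v$, the group $Q_v=G_v/K_v$ acts faithfully on $\Lambda_v$.

\begin{prop}\label{prop:kernels}
Each $Q_v$ is a discrete subgroup of $\Isom(\Hy^{n_v})$ containing $\Gamma_v$ with finite index. The subgroups $K_x$ form a system of local kernels $\cK$.
\end{prop}

\begin{proof}
Let $\cJ_v$ be the family of the sets $\Lambda_e$ with $e$ incident to $v$. It is infinite, null and $G_v$-invariant. Let $M\leq\Isom(\Hy^{n_v})$ be the group of all M\"obius transformations permuting $\cJ_v$.

Let $g\in G_v$ be induced by a quasi-isometry $F$. The space $X_v$ is at finite Hausdorff distance from the union of the geodesics with ends in $\Lambda_v$. By the Morse lemma, $F$ preserves this union up to finite Hausdorff distance. So $g|_{\Lambda_v}$ is induced by a self-quasi-isometry of $X_v$, or equivalently of $\Hy^{n_v}$, and is therefore quasiconformal \cite[Chapter 22]{DK18}. Theorem~\ref{thm:biswas} now gives $Q_v\leq M$.

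Since $\cJ_v$ is closed and discrete in the Hausdorff topology, $M$ is a closed subgroup of $\Isom(\Hy^{n_v})$, and its identity component $M^0$ preserves every member of $\cJ_v$. So $M^0$ fixes every point that is a Hausdorff limit of members of $\cJ_v$. The set of such points is closed and $\Gamma_v$-invariant, and it is non-empty because $\cJ_v$ is infinite and null. It is thus the whole sphere, since $\Gamma_v$ acts minimally. Hence $M^0$ is trivial and $M$ is discrete. So $Q_v$ is discrete, and the uniform lattice $\Gamma_v$ has finite index in it.

Clearly $gK_xg^{-1}=K_{gx}$. If $v$ is an endpoint of $e$, then $K_v\leq K_e\leq G_v$. The subgroup $K_e/K_v$ of the discrete group $Q_v$ fixes at least three points of the sphere, so it is finite.
\end{proof}

\begin{prop}\label{prop:lattice}
Every finitely generated group $\Delta$ quasi-isometric to $\Gamma$ has a finite-index subgroup that embeds in $G$ as an edge-separable $\cK$-lattice.
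\end{prop}

\begin{proof}
The group $\Delta$ is hyperbolic. A quasi-isometry identifies $\partial\Delta$ with $\partial\Gamma$, on which $\Delta$ then acts by boundary maps of quasi-isometries of $X$. After passing to a subgroup of index at most two, we obtain a homomorphism $\Delta\to G$. The family $(\Lambda_x)$ is null and $\Delta$-invariant. By Lemma~\ref{lem:null}, $\Delta$ acts cocompactly on $T$, and each $\Delta_x$ is quasi-convex with limit set $\Lambda_x$.

Thus $\Delta_v$ acts properly and cocompactly on the triples of distinct points of $\Lambda_v$. The discrete group $Q_v$ acts properly on these triples. So $\Delta_v\to Q_v$ has finite kernel and finite-index image. The preimage of $\Gamma_v$ has finite index in $\Delta_v$, and it acts properly and cocompactly on any CAT(0) cube complex on which $\Gamma_v$ does. Hence $\Delta_v$ is virtually cubulated.

By Theorem~\ref{thm:special}, $\Delta$ has a torsion-free edge-separable subgroup $\Delta_0$ of finite index. No nontrivial element of $\Delta_0$ fixes three boundary points. So $\Delta_0$ embeds in $G$ and satisfies (L2). We have already verified (L1) and (L3) for $\Delta$, and they pass to $\Delta_0$. Lemma~\ref{lem:local} completes the proof.
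\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
Apply Proposition~\ref{prop:lattice} to $\Gamma$ and to $\Gamma'$. The two resulting finite-index subgroups are abstractly commensurable by Theorem~\ref{thm:criterion}.
\end{proof}

\section{Action rigidity}\label{sec:action}

Following \cite{MSSW}, call a finitely generated group \emph{graphically discrete} if $\Aut(Y)$ has a compact open normal subgroup for every connected locally finite graph $Y$ on which the group acts geometrically. In this section we deduce \cite[Theorems C and E]{MSSW} from Theorem~\ref{thm:criterion}.

Suppose a finitely generated group $\Gamma$ acts geometrically on a proper metric space $Z$. Then $G=\Isom(Z)$ is locally compact and compactly generated. The map $\Gamma\to G$ has finite kernel and discrete cocompact image, and it is a quasi-isometry for word metrics \cite[Chapters 4 and 5]{CdlH}. The same holds for any open subgroup $U\leq G$ and its preimage $\Gamma_U$ in $\Gamma$. We use two consequences.

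First, if $U$ has a compact open subgroup and $\Gamma_U$ is graphically discrete, then $U$ has a compact open normal subgroup. Indeed, $U$ acts continuously, properly and cocompactly on a connected locally finite graph $Y$, its Cayley--Abels graph \cite{KM08}, and we pull back a compact open normal subgroup of $\Aut(Y)$.

Second, suppose an open finite-index subgroup of $G$ acts continuously, cocompactly and without inversions on a tree. Suppose that each vertex stabilizer $G_v$ has a compact open normal subgroup $K_v$ fixing all edges at $v$. Choose these subgroups equivariantly, and put $K_e=K_uK_v$ for an edge $e$ with endpoints $u$ and $v$. This is a system of local kernels $\cK$ consisting of compact open subgroups. Every uniform lattice that meets all the $K_x$ trivially is a $\cK$-lattice.

\subsection{Infinite-ended groups}

\begin{thm}\label{thm:ends}
Let $\Gamma$ and $\Gamma'$ be finitely presented infinite-ended groups acting geometrically on the same proper metric space $Z$. Assume that, in each of them, every finite subgroup meets some finite-index subgroup trivially; this holds for virtually torsion-free groups. If the one-ended vertex groups in a Stallings--Dunwoody decomposition of $\Gamma$ are graphically discrete, then $\Gamma$ and $\Gamma'$ are abstractly commensurable.
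\end{thm}

\begin{proof}
The group $G=\Isom(Z)$ is compactly presented and infinite-ended. Every such group acts continuously and cocompactly on a tree $T$, with compact edge stabilizers and with compactly generated vertex stabilizers having at most one end \cite[\S19.4]{Cor18}, \cite[Theorem 3.27]{KM08}. After subdividing, there are no inversions.

The action of $\Gamma$ on $T$ is a Stallings--Dunwoody decomposition. The one-ended vertex groups of any such decomposition are the maximal one-ended subgroups of $\Gamma$. So either $G_v$ is compact or $\Gamma_v$ is graphically discrete. In both cases $G_v$ has a compact open normal subgroup $K_v$, which we choose equivariantly.

We now fold $T$, as in the tree refinement of \cite{MSSW}. Divide each edge into three. At each original vertex $v$, identify the initial thirds of edges lying in the same $K_v$-orbit. The result is a tree, since collapsing the star of each original vertex gives back $T$. In this tree $K_v$ fixes all edges at $v$. A new vertex has stabilizer of the form $K_vG_e$, which is compact and open, and it has finite valence because the orbit $K_ve$ is finite. So the subgroup fixing all edges at this vertex is compact, open, and normal in its stabilizer. We obtain a system of local kernels $\cK$ on the new tree, whose edge stabilizers are still compact and open.

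The groups $\Gamma$ and $\Gamma'$ act on each $G/G_e$ with finite stabilizers and finitely many orbits. By hypothesis, they have finite-index normal subgroups acting freely on all these sets. Each $K_x$ lies in some $G_e$, so these subgroups are $\cK$-lattices. Their edge stabilizers are trivial, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Graphs of hyperbolic groups}

\begin{thm}\label{thm:hypaction}
Let $\Gamma$ be the fundamental group of a minimal finite graph of groups with at least one edge. Assume that:
\begin{enumerate}
\item the vertex groups are hyperbolic, cubulated and graphically discrete;
\item at each vertex, the edge groups form an almost malnormal family of infinite quasi-convex subgroups;
\item every self-quasi-isometry of the tree of spaces $X$ permutes the subspaces $X_x$ up to finite Hausdorff distance.
\end{enumerate}
If $\Gamma$ and a finitely generated group $\Gamma'$ act geometrically on the same proper metric space $Z$, then they are abstractly commensurable.
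\end{thm}

\begin{proof}
If an edge group had finite index in $\Gamma_v$, then by (2) it would equal $\Gamma_v$ and $v$ would be a leaf, contradicting minimality. So Lemma~\ref{lem:limitsets} applies.

The group $G=\Isom(Z)$ acts on $\partial\Gamma=\partial\Gamma'$ by boundary maps of quasi-isometries, and this action is continuous \cite[Theorem 3.5]{Fur01}. By (3) it permutes the sets $\Lambda_x$, so by Lemma~\ref{lem:limitsets}(2) it acts on $T$. The stabilizers are open, because $(\Lambda_x)$ is discrete in the Hausdorff topology. Pass to the subgroups of $G$, $\Gamma$ and $\Gamma'$ that preserve the classes of the bipartition of $T$. This removes inversions and does not change the vertex stabilizers.

For distinct edges $e$ and $e'$ at $v$, the group $\Gamma_e\cap\Gamma_{e'}$ is finite, so the open subgroup $G_e\cap G_{e'}$ is compact. By (1), $G_v$ therefore has a compact open normal subgroup $K_v$. Since $k\gamma\in\gamma K_v$ for $k\in K_v$ and $\gamma\in\Gamma_v$, the group $K_v$ moves points of $\Gamma_v$ a bounded distance. So it fixes $\Lambda_v$ pointwise, and hence fixes all edges at $v$. This gives a system of local kernels $\cK$.

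Both $\Gamma_v$ and $\Gamma'_v$ map with finite kernel onto finite-index subgroups of $G_v/K_v$, so $\Gamma'_v$ is virtually cubulated. By Lemma~\ref{lem:null}, $\Gamma'$ acts cocompactly on $T$ with quasi-convex edge stabilizers. Theorem~\ref{thm:special} now gives torsion-free edge-separable subgroups of finite index in $\Gamma$ and $\Gamma'$. They meet every compact subgroup of $G$ trivially, so they are $\cK$-lattices, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\end{document}
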